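# The Capacity Region of the Heterogeneous OFDMA Downlink with Rate-Limited Channel Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Partial feedback design for OFDMA usually starts from one reporting rule and one scheduler. We remove both restrictions and ask what a downlink can deliver with a total of $R$ nats of channel feedback per resource block. For a base station that sends one packet per block with adaptive modulation and coding, we determine the capacity region for every $R$, every number of users, and every joint fading law that is i.i.d. across blocks. Scheduling on a rate-distortion description of the channels achieves it, so coding across users cannot help. For the Gaussian fading broadcast channel with unrestricted signaling at fixed power, we determine the sum capacity for exchangeable users. For arbitrary users, $\ln(1/\varepsilon)$ extra nats give scheduling a fraction $1-\varepsilon$ of the sum capacity. These results allow the feedback to be formed jointly from all channels. When independent users must form it interactively from their own measurements, the extra cost is at most $\ln(R+4)+5$ nats, and the loss vanishes in the many-user limit.

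**Index Terms.** Broadcast channel, capacity region, heterogeneous networks, limited feedback, multiuser diversity, OFDMA.

## I. Introduction

A base station that knows the fading of its users can give each resource block to a user whose channel is momentarily strong. This multiuser diversity [2]–[4] requires channel reports, which consume uplink capacity. Many rules shorten the reports, including thresholding [5], [6], splitting [7], and best-M feedback; see [8] for a survey. Huang and Rao [1] analyzed best-M feedback with CDF-based scheduling for users with different SINR laws. They used the analysis to find the smallest $M$ that retains a fraction $\eta$ of the full-feedback sum rate.

The question behind that calculation is how much feedback a given set of user rates really requires. An answer must range over all reporting rules and all transmission schemes. Reporting rules have been studied through rate-distortion theory by Johnston, Modiano and Polyanskiy [9] and by Ren et al. [10], on the premise that the base station schedules one user at a time. That premise is a real restriction. Coding across users can beat scheduling when acknowledgments arrive late [11], [12], when fading is correlated across blocks [13], and when users have different fading laws [14].

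A feedback code spanning many blocks can create these conditions. It leaves the base station with a posterior that has memory and differs between users, even if the prior has neither feature. Given the feedback, the downlink is then a non-degraded broadcast channel with memory, and the capacity of such channels is unknown. Rate-limited state information is well understood for one receiver [15], [16]. For fading broadcast channels, we know of no earlier result giving the capacity at every feedback rate.

We show that this additional structure is never worth its cost in feedback, in two standard models. For instance, $K$ exchangeable users with SINRs $Z_1,\dots,Z_K$ have sum capacity

$$
C_\Sigma(R)=\inf_{s>0}\frac1s\left[R+\mathbb E\ln\Big(\frac1K\sum_{k=1}^K(1+Z_k)^s\Big)\right]. \tag{1}
$$

The converse treats the information delivered to each user as a monotone function of that user's channel. A change of measure accounts for the feedback, and a rearrangement then couples the channels in a degraded order. The ingredients are Berger's dual form of the rate-distortion function [17], Lorentz's rearrangement inequality [18], channel enhancement as in [14], and El Gamal's chain rule for physically degraded channels [19]. Our distributed protocols use the exponential race of [20], the buzzers of [21], and splitting as in [7].

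The paper makes three contributions: the capacity region of the heterogeneous packet downlink, the Gaussian sum capacity with a bound for arbitrary heterogeneity, and a distributed implementation whose overhead does not depend on the number of users. Section II defines the models, and Section III describes what scheduling achieves. Section IV proves the capacity theorems. Section V treats distributed feedback and large cells. Section VI gives examples, and Section VII lists what remains open.

## II. System Model

Consider a cell with $K$ users and $N$ resource blocks. User $k$ observes its state $Z_{k,n}$ on block $n$. The vectors $\mathbf Z_n=(Z_{1,n},\dots,Z_{K,n})$ are i.i.d. with law $P$. Their components may have different laws and may be dependent. We write $\mathbf Z=(Z_1,\dots,Z_K)$ for a generic vector and $Z_k^N$ for the sequence of user $k$. The messages $W_1,\dots,W_K$ are independent and uniform. Information is measured in nats.

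*Feedback.* All terminals share randomness $\Xi$ independent of the states. The feedback is a binary string $\Phi$, prefix-free given $\Xi$ and known to all terminals. Its rate is $(\ln2)\,\mathbb E[\text{length}(\Phi)]/N$. Put $\Omega=(\Phi,\Xi)$. We assume that $(\mathbf Z^N,\Omega)$ is independent of the messages and the receiver noise.

- *General feedback* is any randomized function of $(\mathbf Z^N,\Xi)$, and may be noncausal.
- *Distributed feedback* is the transcript of a protocol. Each bit is sent by one user and depends only on that user's states and private randomness, on $\Xi$, and on earlier bits.

Best-M reports, threshold reports and delayed acknowledgments are all distributed feedback.

*Packet model.* There is a finite set of modes, such as modulation and coding schemes. Mode $m$ carries a packet from a finite alphabet $\mathcal X_m$, with payload $b_m=\ln|\mathcal X_m|$. The mode $m_n$ of block $n$ is a function of $\Omega$. The packet $X_n\in\mathcal X_{m_n}$ is an arbitrary function of $\Omega$ and all the messages. User $k$ receives $X_n$ if $Z_{k,n}\in\mathcal D_{k,m_n}$ and receives an erasure otherwise. The states lie in a Polish space and the sets $\mathcal D_{k,m}$ are Borel. A typical choice is the set of SINRs above a threshold.

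*Gaussian model.* Here $Z_{k,n}\ge0$ is the SINR, with $\mathbb E\ln(1+Z_k)<\infty$, and

$$
Y_{k,n}=\sqrt{Z_{k,n}}\,X_n+v_{k,n},
$$

where the noise is i.i.d. $\mathcal{CN}(0,1)$. The input is an arbitrary function of $\Omega$ and the messages, subject to $\mathbb E[|X_n|^2\mid\Omega]\le1$ for each $n$. As in [1], the power per block is fixed and intercell interference is absorbed into the SINR.

User $k$ decodes from its outputs, its states and $\Omega$. A pair $(\mathbf r,R)$ is achievable if, as $N\to\infty$, the message rates tend to $\mathbf r$, the error probabilities vanish, and the feedback rate is at most $R+o(1)$. Let $\mathcal C(R)$ be the set of $\mathbf r$ for which $(\mathbf r,R)$ lies in the closure of the achievable pairs under general feedback. Define $\mathcal C^{\mathrm d}(R)\subseteq\mathcal C(R)$ in the same way for distributed feedback. Both sets of pairs are convex by time sharing. The sum capacity is $C_\Sigma(R)=\max_{\mathbf r\in\mathcal C(R)}\sum_kr_k$.

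## III. General Rate Analysis with Scheduling and Rate-Limited Feedback

A scheduler chooses one action $a$ per block, serves user $k(a)$, and earns $g_a(\mathbf Z)$:

- In the packet model, $a=(k,m)$ and $g_a=b_m\mathbf 1\{Z_k\in\mathcal D_{k,m}\}$.
- In the Gaussian model, $a=k$ and $g_a=\ln(1+Z_k)$.

A random action $A$ drawn from a kernel $q(a\mid\mathbf z)$ gives the rates

$$
r_k(q)=\mathbb E\big[g_A(\mathbf Z)\,\mathbf 1\{k(A)=k\}\big].
$$

Define the scheduling region

$$
\mathcal S(R)=\bigcup_{q:\ I(\mathbf Z;A)\le R}\{\mathbf r:0\le r_k\le r_k(q)\text{ for all }k\}.
$$

For weights $\mathbf w\ge0$, put $G_a=w_{k(a)}g_a(\mathbf Z)$ and $\Gamma_{\mathbf w}(R)=\max_{\mathbf r\in\mathcal S(R)}\mathbf w\cdot\mathbf r$. For $s>0$ and a distribution $\pi$ on the actions, put

$$
S_\pi=\sum_a\pi_ae^{sG_a}\ge1,\qquad 
\Lambda_{\mathbf w}(s)=\max_\pi\mathbb E\ln S_\pi,\qquad 
q_\pi(a\mid\mathbf Z)=\frac{\pi_ae^{sG_a}}{S_\pi}.
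$$

The first lemma collects standard rate-distortion facts [17].

**Lemma 1.** The set $\mathcal S(R)$ is compact and convex, $\Gamma_{\mathbf w}$ is concave, and

$$
\Gamma_{\mathbf w}(R)=\inf_{s>0}\frac{R+\Lambda_{\mathbf w}(s)}{s},\qquad R>0. \tag{2}
$$

Every kernel that maximizes $s\,\mathbb EG_A-I(\mathbf Z;A)$ has the form $q_\pi$. Every $\pi$ that attains $\Lambda_{\mathbf w}(s)$ satisfies

$$
\mathbb E\big[e^{sG_a}/S_\pi\big]\le1\quad\text{for all }a. \tag{3}
$$

*Proof.* See Appendix A.

**Lemma 2.** For every kernel $q$, we have $\mathbf r(q)\in\mathcal C(I(\mathbf Z;A))$. Suppose further that the users are independent and that $A$ is determined by the transcript $\Pi$ of an almost surely terminating distributed protocol on one block. Then $\mathbf r(q)\in\mathcal C^{\mathrm d}(I(\mathbf Z;\Pi))$.

*Proof.* See Appendix A.

*Remark.* The optimal scheduler is a softened maximum-weight rule. The weights select the fairness point, and $1/s$ is the price of one nat of feedback.

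## IV. Exact Capacity Analysis

### A. Procedure to Establish the Converse

Fix $\mathbf w$, $s$ and a maximizer $\pi$. Define a new law $\nu$ for the states by

$$
\kappa=\mathbb E[1/S_\pi]\le1,\qquad d\nu=\frac{dP}{\kappa S_\pi}.
$$

The definition and (3) give

$$
D(P\|\nu)=\Lambda_{\mathbf w}(s)+\ln\kappa,\qquad \mathbb E_\nu e^{sG_a}\le1/\kappa\quad\text{for all }a. \tag{4}
$$

Fix a code and a value $\omega$ of $\Omega$. Send the codeword prescribed by $\omega$ to user $k$ through an arbitrary fixed state sequence $z$, and set

$$
f_k(z)=I(W_k;Y_k^N\mid W_1,\dots,W_{k-1}).
$$

This bounded function depends on $\omega$ and is defined for every $z$. The converse has three steps.

*Step 1:* We replace the feedback by an exponential moment under $\nu$.

**Lemma 3.** Suppose that $\sigma,c>0$ are such that, for every $N$, every code and every $\omega$,

$$
\mathbb E_{\nu^N}\exp\Big(\sigma\sum_kw_kf_k(Z_k^N)\Big)\le(c/\kappa)^N. \tag{5}
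$$

Then every $\mathbf r\in\mathcal C(R)$ satisfies $\sigma\,\mathbf w\cdot\mathbf r\le R+\ln c+\Lambda_{\mathbf w}(s)$.

*Proof.* See Appendix B.

*Step 2:* We rearrange the states so that all users fade together. The following is a product form of Lorentz's inequality [18].

**Lemma 4.** Let $\mathbf V_1,\dots,\mathbf V_N$ be independent random vectors in $\mathbb R^K$. Put $V^*_{k,n}=Q_{k,n}(U_n)$, where $Q_{k,n}$ is the quantile function of $V_{k,n}$ and the $U_n$ are i.i.d. uniform on $(0,1)$. If the Borel functions $F_k\ge0$ are bounded and coordinatewise nondecreasing, then

$$
\mathbb E\prod_kF_k(V_{k,1},\dots,V_{k,N})\le\mathbb E\prod_kF_k(V^*_{k,1},\dots,V^*_{k,N}).
$$

*Proof.* See Appendix B.

*Step 3:* We bound the rearranged moment. Say that the users form $L$ *classes* if $P$ is invariant under permutations within each set of a partition of the users into $L$ sets.

**Lemma 5.** Inequality (5) holds in each of the following cases.

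(a) In the packet model with $w_1\ge\dots\ge w_K$, for $(\sigma,c)=(s,1)$.

(b) In the Gaussian model with $\mathbf w=\mathbf 1$ and $L$ classes, for $(\sigma,c)=(s,L)$ and a suitable maximizer $\pi$.

(c) In the Gaussian model with $\mathbf w=\mathbf 1$, for $(\sigma,c)=((1-\varepsilon)s,1/\varepsilon)$ and any $0<\varepsilon<1$.

*Proof.* See Appendix B.

### B. The Capacity Theorems

**Theorem 1.** *(Capacity Region of the Packet Downlink)* For every $K$, every law $P$, every set of modes and every $R>0$,

$$
\mathcal C(R)=\mathcal S(R).
$$

In particular, the largest weighted sum rate is given by (2).

*Proof.* See Appendix B.

**Theorem 2.** *(Sum Capacity of the Gaussian Downlink)* Let $R>0$. If the users are exchangeable, then $C_\Sigma(R)=\Gamma_{\mathbf 1}(R)$, and this value is (1). More generally, for users forming $L$ classes and any $0<\varepsilon<1$,

$$
\Gamma_{\mathbf 1}(R)\le C_\Sigma(R)\le\min\left\{\Gamma_{\mathbf 1}(R+\ln L),\ \frac{\Gamma_{\mathbf 1}(R+\ln(1/\varepsilon))}{1-\varepsilon}\right\}. \tag{6}
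$$

*Proof.* See Appendix B.

*Remark.* Firstly, any population forms $K$ classes, so the second bound in (6) holds for arbitrary heterogeneous and dependent users.

Secondly, Theorem 1 needs independence across blocks. Arrange nine blocks in a $3\times3$ array. Suppose user 1 receives a uniformly random row and user 2 a uniformly random column. Send $\alpha_i+\beta_j$ in position $(i,j)$, with $\alpha_1=\beta_1=0$. User 1 recovers $\beta_2,\beta_3$ and user 2 recovers $\alpha_2,\alpha_3$. This delivers four packets without feedback, while scheduling delivers three. It is a form of blind alignment [13]. Theorem 1 shows that spending feedback to create such structure never beats spending it on scheduling.

## V. Distributed Feedback and Asymptotic Analysis

Throughout this section the users are independent. The converses of Section IV apply to distributed feedback, so it remains to construct protocols.

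### A. The Cost of Distributed Feedback

**Theorem 3.** The following hold in both models.

(a) For every $R>0$,

$$
\mathcal S(R)\subseteq\mathcal C^{\mathrm d}\big(R+\ln(R+4)+5\big).
$$

(b) For every $\mathbf w$, $s$ and $\pi$,

$$
\sup_{R\ge0,\ \mathbf r\in\mathcal C^{\mathrm d}(R)}\big(s\,\mathbf w\cdot\mathbf r-R\big)\ge-\ln\mathbb E[1/S_\pi].
$$

*Proof.* See Appendix C.

By Theorem 1 and part (a), the least distributed feedback for any rate vector in the packet model is known to within $\ln(R+4)+5$ nats. This holds uniformly in the number of users and the fading laws. Part (b) replaces the geometric mean of $S_\pi$ in $\Lambda_{\mathbf w}$ by its harmonic mean, so the loss disappears when $S_\pi$ concentrates.

### B. The Many-User Limit

**Corollary 1.** Consider either the Gaussian model with i.i.d. users and $\mathbf w=\mathbf 1$, or the packet model with finitely many fixed user types. A type specifies a fading law, decoding sets and a weight. Let the number of users of each type tend to infinity. For every $R>0$, the maxima of $\mathbf w\cdot\mathbf r$ over $\mathcal C(R)$ and over $\mathcal C^{\mathrm d}(R)$ both converge to

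$$
\Gamma_\infty(R)=\inf_{s>0}\frac1s\Big[R+\max_a\ln\mathbb Ee^{sG_a}\Big]. \tag{7}
$$

*Proof.* See Appendix C.

### C. Determining the Minimum Required Feedback

We now return to the design problem of [1], with the minimum taken over all schemes. In the Gaussian model, let $R_K^*(\eta)$ be the least feedback rate that supports the sum rate $\eta\,\mathbb E\ln(1+\max_kZ_k)$. For i.i.d. users and any $K$, it is obtained by inverting (1). Its growth in $K$ is explicit.

**Corollary 2.** Let the users be i.i.d. with $-\ln\mathbb P(Z_k>x)\sim x/\rho$ as $x\to\infty$. For fixed $0<\eta<1$, under either general or distributed feedback,

$$
R_K^*(\eta)\sim\frac{(\rho\ln K)^\eta}{\rho}\qquad(K\to\infty).
$$

*Proof.* See Appendix C.

*Remark.* The hypothesis covers Rayleigh fading with finitely many Rayleigh interferers, as in [1]. Best-M feedback from all $K$ users, with unreported blocks left idle, needs at least $(\eta-o(1))\ln K$ nats per block (Appendix C). It therefore exceeds the minimum by an unbounded factor.

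## VI. Numerical Examples

Consider two users and one mode, with each user receiving each packet independently with probability $1/2$. Measure $R$ in bits and let $h_2$ be the binary entropy. Theorem 1 gives the sum capacity

$$
\tfrac34-\tfrac12h_2^{-1}(1-2R)\ \text{ packets per block},\qquad 0<R\le\tfrac12 .
$$

Delayed acknowledgments from both users cost two bits per block and, with optimal network coding, yield $0.6$ packets per block [11]. The best general feedback reaches this throughput with about $0.06$ bits.

Next consider many i.i.d. Rayleigh users at high SNR. The point $s=1$ of (7) changes the density of the scheduled user's normalized gain from $e^{-z}$ to $ze^{-z}$. This costs $1-\gamma$ nats, where $\gamma$ is Euler's constant, and it raises the rate by one nat. Thus $0.61$ bits of feedback per block, summed over the whole cell, buy $1.44$ bits per symbol, and no scheme buys more.

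## VII. Conclusion

We have determined the tradeoff between channel feedback and rate for the heterogeneous packet downlink, and the sum-rate tradeoff for the exchangeable Gaussian downlink. Scheduling is optimal at every feedback rate in both cases.

Several problems remain open. For finite $K$, distributed feedback is characterized only up to the gap in Theorem 3, and our protocols use interaction and long codes. For heterogeneous Gaussian users we have the bounds (6), and not the exact region. Power control, correlation across blocks, and feedback that depends on the received signals lie outside the model.

## Appendix A

*Proof of Lemma 1:* The kernels form a weak-$*$ compact convex set in a finite power of $L^\infty(P)$. Each $r_k(q)$ is linear and weak-$*$ continuous, since $g_a$ is integrable. The mutual information is convex and weak-$*$ lower semicontinuous. This gives compactness, convexity and concavity.

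For any $q$ and any $\pi$ with $P_A\ll\pi$, direct substitution gives

$$
s\,\mathbb EG_A-I(\mathbf Z;A)=\mathbb E\ln S_\pi+D(P_A\|\pi)-\mathbb E\,D\big(q(\cdot|\mathbf Z)\,\|\,q_\pi(\cdot|\mathbf Z)\big).
$$

Taking $\pi=P_A$ bounds the left side by $\Lambda_{\mathbf w}(s)$, with equality only if $q=q_{P_A}$. Taking $q=q_\pi$ makes it at least $\mathbb E\ln S_\pi$. A maximizing $\pi$ exists by dominated convergence. Hence

$$
\Lambda_{\mathbf w}(s)=\max_{R\ge0}\,[s\Gamma_{\mathbf w}(R)-R].
$$

At $R>0$, the concave nondecreasing function $\Gamma_{\mathbf w}$ has a finite supergradient $u\ge0$. If $u>0$, the value $s=1/u$ attains (2). If $u=0$, let $s\to\infty$.

Finally, move a maximizer $\pi$ a fraction $\epsilon\le1/2$ toward the action $a$. Optimality gives

$$
\mathbb E\Big[\epsilon^{-1}\ln\big(1+\epsilon(e^{sG_a}/S_\pi-1)\big)\Big]\le0 .
$$

The integrand is at least $-2$, so Fatou's lemma as $\epsilon\downarrow0$ proves (3). ∎

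*Proof of Lemma 2:* We use the conditional strong functional representation lemma [20, Theorem 1 and the remark following it]. For random variables $X,Y,U$ on Polish spaces with $I=I(X;Y|U)<\infty$, there is $\Xi$ independent of $(X,U)$ such that $Y$ is a function of $(X,U,\Xi)$ and

$$
H(Y|U,\Xi)\le I+\log_2(I+1)+4,
$$

with entropy and information in bits. A prefix code adds at most one bit.

Apply this with $X=\mathbf Z^N$ and $Y=A^N$. Feedback of rate $I(\mathbf Z;A)+o(1)$ then makes $A^N$ public, with the pairs $(\mathbf Z_n,A_n)$ exactly i.i.d.

Give each user a codebook of length $N$, and send its $n$th symbol only when that user is scheduled. In the packet model, a code symbol lists one packet for each mode. User $k$ now sees a memoryless channel with i.i.d. states known at its receiver. Uniform or Gaussian inputs give mutual information $r_k(q)$, so the channel coding theorem applies. A Gaussian codebook of positive rate and variance slightly below one meets all $N$ power constraints with high probability.

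For the second claim, first let the protocol have bounded length. By inserting blank messages, assume that the users speak in a fixed order. Let user $k_i$ send $\Pi_i$ in round $i$. Given $Z_{k_i}$ and $\Pi^{i-1}$, this message is independent of the other users' states.

Run $N$ copies in parallel, as is standard in interactive source coding [22], and apply the representation lemma to each round with fresh shared randomness. The resulting transcripts have the correct joint law with the states. The feedback rate is

$$
\sum_iI(Z_{k_i};\Pi_i\mid\Pi^{i-1})+o(1)=I(\mathbf Z;\Pi)+o(1).
$$

For an unbounded protocol, truncate it and use a default action if it has not finished. Truncation cannot increase the information, and the rates converge by dominated convergence. ∎

## Appendix B

*Proof of Lemma 3:* Write $f_k^\Omega$ to show the dependence on the feedback. The messages are independent of each other and of $(\mathbf Z^N,\Omega)$. Fano's inequality therefore gives

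$$
Nr_k-o(N)\le I(W_k;Y_k^N\mid W_1,\dots,W_{k-1},\mathbf Z^N,\Omega)=\mathbb Ef_k^\Omega(Z_k^N).
$$

For bounded $F$ and probability laws $Q,\mu$, we have $\mathbb E_QF\le D(Q\|\mu)+\ln\mathbb E_\mu e^F$. Apply this for each $\omega$, with $Q=P_{\mathbf Z^N|\Omega=\omega}$ and $\mu=\nu^N$. Averaging and using (5),

$$
\begin{aligned}
\sigma\sum_kw_k\mathbb Ef_k^\Omega(Z_k^N)
&\le\mathbb E\,D(P_{\mathbf Z^N|\Omega}\|\nu^N)+N\ln(c/\kappa)\\
&=I(\mathbf Z^N;\Omega)+ND(P\|\nu)+N\ln(c/\kappa).
\end{aligned}
$$

Here $I(\mathbf Z^N;\Omega)\le H(\Phi\mid\Xi)\le NR+o(N)$. Substitute (4), divide by $N$, and pass to the limit. The resulting inequality is preserved under closure. ∎

*Proof of Lemma 4:* For $N=1$,

$$
\mathbb E\prod_kF_k(V_k)=\int_{\mathbb R_+^K}\mathbb P\Big(\bigcap_k\{F_k(V_k)>y_k\}\Big)\,d\mathbf y\le\int_{\mathbb R_+^K}\min_k\mathbb P\big(F_k(V_k)>y_k\big)\,d\mathbf y.
$$

For $\mathbf V^*$, these events are upper intervals in the single variable $U$. They are nested, so equality holds with the same right side.

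For general $N$, take the $U_n$ independent of the $\mathbf V_n$ and replace $\mathbf V_n$ by $\mathbf V_n^*$ one index at a time. Conditionally on the other indices, each replacement is the case $N=1$. ∎

*Proof of Lemma 5(a):* Fixing $\omega$ fixes the modes $m_n$. The function $f_k$ depends only on the set $\mathcal N$ of received blocks:

$$
f_k(\mathcal N)=I(W_k;X_{\mathcal N}\mid W_1,\dots,W_{k-1}).
$$

It increases with $\mathcal N$. Put $p_{k,n}=\nu(Z_k\in\mathcal D_{k,m_n})$. By Lemma 4, the left side of (5) does not decrease if user $k$ receives block $n$ exactly when $U_n>1-p_{k,n}$. By monotonicity, we may further enlarge its set to

$$
\mathcal N_k=\{n:U_n>1-\tilde p_{k,n}\},\qquad\tilde p_{k,n}=\max_{j\le k}p_{j,n}.
$$

Now $\mathcal N_1\subseteq\dots\subseteq\mathcal N_K$. Let $j\le k$ attain the last maximum. Since $w_j\ge w_k$, (4) gives

$$
\mathbb E\exp\big(sw_kb_{m_n}\mathbf 1\{n\in\mathcal N_k\}\big)\le1+p_{j,n}\big(e^{sw_jb_{m_n}}-1\big)\le1/\kappa. \tag{8}
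$$

For each realization of the sets, compute the following entropies over the messages:

$$
h_{0,n}=H(X_n),\qquad h_{k,n}=H\big(X_n\mid W_1,\dots,W_k,X_{\mathcal N_k\cap[1,n-1]}\big).
$$

Put $\beta_{k,n}=h_{k-1,n}-h_{k,n}$. Nesting implies $\beta_{k,n}\ge0$, and telescoping gives $\sum_k\beta_{k,n}\le b_{m_n}$. The chain rule and nesting also give

$$
f_k(\mathcal N_k)=\sum_{n\in\mathcal N_k}\Big[H\big(X_n\mid W_1,\dots,W_{k-1},X_{\mathcal N_k\cap[1,n-1]}\big)-h_{k,n}\Big]\le\sum_{n\in\mathcal N_k}\beta_{k,n}.
$$

The numbers $\beta_{k,n}$ are determined by $U_1,\dots,U_{n-1}$. The function

$$
\boldsymbol\beta\longmapsto\mathbb E_{U_n}\exp\Big(s\sum_kw_k\beta_k\mathbf 1\{n\in\mathcal N_k\}\Big)
$$

is convex on the simplex $\{\boldsymbol\beta\ge0:\sum_k\beta_k\le b_{m_n}\}$. It equals $1\le1/\kappa$ at the origin, and it is at most $1/\kappa$ at the other vertices by (8). It is therefore at most $1/\kappa$ throughout. Integrating out $U_N,U_{N-1},\dots,U_1$ in turn bounds the left side of (5) by $\kappa^{-N}$. ∎

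*Proof of Lemma 5(b), (c):* Lowering a coordinate of $z$ degrades the channel, so each $f_k$ is coordinatewise nondecreasing. When all users have the same sequence $z$, their outputs have the same conditional law. The chain rule and the power constraint then give

$$
\sum_kf_k(z)\le\sum_n\ln(1+z_n).
$$

For different sequences $z_1,\dots,z_K$, raise each to their coordinatewise maximum. This yields

$$
\sum_kf_k(z_k)\le\sum_n\ln\big(1+\max_kz_{k,n}\big).
$$

Apply Lemma 4 to $F_k=e^{\sigma f_k}$ first, and this inequality second. The left side of (5) is then at most $[\mathbb E(1+V)^\sigma]^N$, where $V=\max_kQ_k(U)$ and $Q_k$ is the quantile function of $Z_k$ under $\nu$.

For (b), $\mathbb E\ln S_\pi$ is concave in $\pi$ and invariant under permutations within classes. We may thus choose $\pi$ constant on each class. Users of one class then have the same $Q_k$, so $V$ is a maximum of at most $L$ variables. By (4), $\mathbb E(1+V)^s\le L/\kappa$.

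For (c), the common variable $U$, Markov's inequality and (4) give

$$
\mathbb P\big((1+V)^s>y\big)=\max_k\nu\big((1+Z_k)^s>y\big)\le\frac1{\kappa y}.
$$

Consequently,

$$
\mathbb E(1+V)^{(1-\varepsilon)s}\le\int_0^1(\kappa u)^{-(1-\varepsilon)}du\le\frac1{\varepsilon\kappa}.\qquad∎
$$

*Proof of Theorem 1:* Lemma 2 gives $\mathcal S(R)\subseteq\mathcal C(R)$. Given $\mathbf w\ge0$, relabel the users in decreasing order of weight. Lemmas 3 and 5(a), together with (2), give $\mathbf w\cdot\mathbf r\le\Gamma_{\mathbf w}(R)$ for every $\mathbf r\in\mathcal C(R)$. The set $\mathcal S(R)$ is compact, convex and closed under lowering rates. It is therefore the intersection of these half-spaces with the nonnegative orthant. ∎

*Proof of Theorem 2:* Lemma 2 gives the lower bound in (6). For the upper bounds, combine Lemma 3 with Lemma 5(b) or 5(c), take the infimum over $s$, and use (2). If $L=1$, the first upper bound equals the lower bound. The uniform $\pi$ is then optimal, which gives (1). ∎

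## Appendix C

Both protocols for Theorem 3 use the following clocks. For each action $a$, user $k(a)$ privately draws an exponential variable $\theta_a$ of rate $\lambda_a=\pi_ae^{sG_a}$. This rate depends only on that user's state. The action with the smallest clock has conditional law $q_\pi$. We discard actions with $\pi_a=0$ and write $S=S_\pi$.

Each message constrains only its sender's data. The users' states and clocks therefore remain independent across users after conditioning on any transcript.

*Proof of Theorem 3(a):* First suppose that the kernel is $q_\pi$ and that $I(\mathbf Z;A)\le R$. Let $\tau_k$ be the smallest clock of user $k$, and let $A_k$ be its action. Put $\delta=1/(R+4)$. The function $\mathbb P(\min_k\tau_k>x)=\mathbb Ee^{-xS}$ decreases continuously from one to zero. Choose $0=x_0<x_1<\cdots$ so that

$$
\mathbb P(\min_k\tau_k>x_t)=(1-\delta)^t.
$$

**First phase.** At stage $t=1,2,\dots$, user $k$ announces $A_k$ if $\tau_k\le x_t$ and passes otherwise. Stop at the first stage $T$ at which the set $B$ of announcing users is nonempty. The variable $T$ is geometric, so $\mathbb ET=1/\delta$ and $H(T)\le\ln(e/\delta)$. For the transcript $\Pi_1$ of this phase, independence gives

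$$
I(\mathbf Z;\Pi_1)=\sum_k\mathbb E\,D(P_{Z_k|\Pi_1}\|P_{Z_k}). \tag{9}
$$

If $T=t$ and $k\notin B$, the $k$th divergence is at most $-\ln\mathbb P(\tau_k>x_t)$. These terms sum to at most $-t\ln(1-\delta)$. Their contribution to (9) is at most $-\ln(1-\delta)/\delta\le1/(1-\delta)$.

For the remaining terms, let $k=k(a)$ and define

$$
E_{a,t}=\{x_{t-1}<\tau_k\le x_t,\ A_k=a\},\qquad d_{a,t}=D(P_{Z_k|E_{a,t}}\|P_{Z_k}).
$$

The probabilities that $a$ is announced at stage $t$, and that it is announced alone, are respectively

$$
p_{a,t}=\mathbb P(E_{a,t})\prod_{j\ne k}\mathbb P(\tau_j>x_{t-1}),\qquad 
p'_{a,t}=\mathbb P(E_{a,t})\prod_{j\ne k}\mathbb P(\tau_j>x_t).
$$

The choice of thresholds gives $p'_{a,t}\ge(1-\delta)p_{a,t}$. On the event $\{A=a,\ T=t,\ |B|=1\}$, which has probability $p'_{a,t}$, the state $Z_k$ has law $P_{Z_k|E_{a,t}}$. Data processing now gives

$$
\sum_{a,t}p'_{a,t}d_{a,t}\le I\big(\mathbf Z;A,T,\mathbf 1\{|B|=1\}\big)\le R+\ln(2e/\delta).
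$$

The announcing users therefore contribute at most $[R+\ln(2e/\delta)]/(1-\delta)$ to (9). Also, $\mathbb E|B|=\sum_{a,t}p_{a,t}\le1/(1-\delta)$.

**Second phase.** Find the smallest clock in $B$ by $|B|-1$ pairwise comparisons. Given the transcript so far, two clocks are independent and have continuous distribution functions $F_1,F_2$. Choose $x$ with $F_1(x)+F_2(x)=1$, and let both users say whether their clock is at most $x$. Their answers differ with probability $F_1(x)^2+(1-F_1(x))^2\ge1/2$, which settles the comparison. Otherwise repeat with the updated laws.

Each comparison takes at most four bits on average. This phase thus adds at most $4\delta\ln2/(1-\delta)$ nats of information.

**Total cost.** The protocol finds $A$ exactly, and its transcript satisfies

$$
\begin{aligned}
I(\mathbf Z;\Pi)&\le\frac{1+R+\ln(2e/\delta)+4\delta\ln2}{1-\delta}\\
&=R+\ln(R+4)+3+\ln2+\frac{\ln(R+4)+5\ln2-1}{R+3}.
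\end{aligned}
$$

The last fraction decreases in $R$ and is below $1.29$ at $R=0$. So $I(\mathbf Z;\Pi)\le R+\ln(R+4)+5$, and Lemma 2 applies.

It remains to reduce to kernels of the form $q_\pi$. Fix $\mathbf w$, and let $R_0$ be the least rate at which $\Gamma_{\mathbf w}$ reaches its maximum. If $R_0=0$, a constant action is optimal and needs no feedback. If $0<R<R_0$, then $\Gamma_{\mathbf w}$ has a positive supergradient $1/s$ at $R$. A kernel attaining $\Gamma_{\mathbf w}(R)$ then maximizes $s\,\mathbb EG_A-I(\mathbf Z;A)$, so it has the form $q_\pi$ by Lemma 1. The case $R\ge R_0>0$ follows by continuity at $R_0$.

Thus $\mathcal C^{\mathrm d}(R+\ln(R+4)+5)$ attains $\Gamma_{\mathbf w}(R)$ for every $\mathbf w\ge0$. This region is closed, convex and closed under lowering rates, so it contains $\mathcal S(R)$. ∎

*Proof of Theorem 3(b):* Fix $\delta>0$. At stage $t=0,1,\dots$, poll the actions in a fixed order, asking whether $\theta_a\le(t+1)\delta$. Stop at the first positive answer. The transcript is equivalent to the stage $T$ and the action $A$, and

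$$
\mathbb P(T=t,A=a\mid\mathbf Z)\le e^{-t\delta S}(1-e^{-\delta\lambda_a})\le\delta\lambda_ae^{-t\delta S}.
$$

Put $\kappa=\mathbb E[1/S]$. Mutual information is at most the average divergence from any reference law. Using the reference law $\pi_a(1-e^{-\delta/\kappa})e^{-t\delta/\kappa}$ gives

$$
I(\mathbf Z;T,A)\le s\,\mathbb EG_A-\mathbb E[\delta TS]+\frac{\mathbb E[\delta T]}{\kappa}+\ln\frac{\delta}{1-e^{-\delta/\kappa}}.
$$

We have $\mathbb E[T\mid\mathbf Z]=1/(e^{\delta S}-1)$, so $\mathbb E[\delta T]\le\kappa$. As $\delta\downarrow0$, bounded convergence gives $\mathbb E[\delta TS]\to1$, and the last term tends to $\ln\kappa$. Hence

$$
\liminf_{\delta\downarrow0}\big[s\,\mathbb EG_A-I(\mathbf Z;T,A)\big]\ge-\ln\kappa .
$$

Lemma 2 completes the proof. ∎

*Proof of Corollary 1:* Jensen's inequality gives $\Lambda_{\mathbf w}(s)\le\Lambda_\infty(s):=\max_a\ln\mathbb Ee^{sG_a}$. Theorems 1 and 2 then give the upper bound.

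For the lower bound, let $\Gamma_K^{\mathrm d}(R)$ be the distributed maximum, and put $\varphi_K(u)=\sup_{R'}[\Gamma_K^{\mathrm d}(R')-uR']$. This function is nonnegative and nonincreasing. As in Lemma 1, concavity gives

$$
\Gamma_K^{\mathrm d}(R)=\inf_{u>0}\,[uR+\varphi_K(u)].
$$

Take $\pi$ uniform over the users of one type, with one fixed mode. By the strong law of large numbers, $S_\pi\to\mathbb Ee^{sG_a}$ almost surely, also when this mean is infinite. Since $S_\pi\ge1$, bounded convergence and Theorem 3(b) give $\liminf_K\varphi_K(u)\ge u\Lambda_\infty(1/u)$ for every $u>0$.

Fix $c<\Gamma_\infty(R)$ and $\epsilon>0$. For $u\in((j-1)\epsilon,j\epsilon]$,

$$
uR+\varphi_K(u)\ge j\epsilon R+\varphi_K(j\epsilon)-\epsilon R.
$$

Values $u\ge c/R$ already give at least $c$, so only finitely many $j$ matter. It follows that $\liminf_K\Gamma_K^{\mathrm d}(R)\ge c-\epsilon R$. Let $\epsilon\downarrow0$ and $c\uparrow\Gamma_\infty(R)$. ∎

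*Proof of Corollary 2:* Put $c_K=\ln(\rho\ln K)$ and $C_{\max}=\ln(1+\max_kZ_k)$. For $0<t<1/\rho$ and $0<\epsilon<1$,

$$
\mathbb E\max_kZ_k\le\frac{\ln K+\ln\mathbb Ee^{tZ_1}}t,\qquad
\mathbb P\big(\max_kZ_k\le(1-\epsilon)\rho\ln K\big)\le e^{-K^{\epsilon-o(1)}}.
$$

The first bound gives $\mathbb EC_{\max}\le c_K+o(1)$, and the second gives $\mathbb E(c_K-C_{\max})^+\to0$. Therefore $\mathbb E|C_{\max}-c_K|\to0$.

Suppose feedback rate $R$ supports the target. By Theorem 2, some kernel has $I(\mathbf Z;A)\le R$ and $\mathbb E\ln(1+Z_A)\ge\eta c_K-o(1)$. Jensen's inequality gives $\mathbb EZ_A\ge(1-o(1))(\rho\ln K)^\eta$. The change-of-measure inequality used in Lemma 3, which extends to nonnegative functions by truncation, gives

$$
t\,\mathbb EZ_A\le R+\ln\mathbb Ee^{tZ_1}.
$$

Letting $K\to\infty$ and then $t\uparrow1/\rho$ proves the lower bound.

For achievability, poll the users in order and serve the first whose SINR exceeds $x=(1+\epsilon)(\rho\ln K)^\eta$. Here $p=\mathbb P(Z_1>x)=K^{-o(1)}$. The sum rate is at least $(1-e^{-Kp})\ln(1+x)$, which meets the target for large $K$. The transcript is a truncated geometric variable, with entropy at most $\ln(e/p)\sim x/\rho$. Apply Lemma 2 and let $\epsilon\downarrow0$. ∎

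*Proof of the best-M comparison:* Let the fading law be continuous, and put $\mu=M/N$. A block is reported with probability at most $K\mu$, so the sum rate is at most $K\mu c_K+o(1)$. Meeting the target forces $\mu\ge(\eta-o(1))/K$.

Each user identifies one of $\binom NM\ge\mu^{-M}$ equally likely index sets and sends at least one bit for each reported value. The feedback per block is therefore at least $K\mu\ln(2/\mu)$. This expression is concave in $\mu$, so its minimum over the allowed range occurs at an endpoint. At both endpoints it is at least $(\eta-o(1))\ln K$. ∎
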